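# Finite-state mutual dimension: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Case and Lutz defined the finite-state mutual dimensions of two sequences and stated two main characterizations. The first equates these dimensions with block mutual information rates. The second says that two normal sequences have upper mutual dimension zero exactly when they are jointly normal. We show that the first is false as stated, and we prove a corrected formula that holds for all pairs of sequences. The second follows from this formula in a few lines, at full strength. Both proofs use only textbook facts about entropy.

## 1. Definitions, previous work and results

Alphabets are finite and have at least two letters. Logarithms are binary, and $H$ is Shannon entropy.

A *finite-state compressor* is a deterministic finite automaton that writes a binary word, possibly empty, on each transition. It is *lossless* if its output and final state together determine its input. For a sequence $X$ over an alphabet $A$, define the following functions of $n$.

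- $c_r^X(n)$ is the least output length of a lossless $r$-state compressor on the first $n$ letters of $X$, divided by $n$. It lies in $[0,\lceil\log|A|\rceil]$ and is nonincreasing in $r$.
- For $n\ge\ell$, $\pi_\ell^X(n)$ is the empirical distribution of the first $\lfloor n/\ell\rfloor$ disjoint blocks of length $\ell$ in $X$.
- $h_\ell^X(n)=H(\pi_\ell^X(n))/\ell$.

For a distribution $\alpha$ on $A$, the sequence $X$ is *$\alpha$-normal* if $\pi_\ell^X(n)$ tends to the product distribution $\alpha^\ell$ for every $\ell$.

Throughout, $S,T\in\Sigma^\infty$, and $Z=(S,T)$ is the sequence of pairs of letters. Put

$$\rho_{r,t}=c_t^S+c_t^T-c_r^Z,\qquad I_\ell=h_\ell^S+h_\ell^T-h_\ell^Z .$$

Thus $\ell I_\ell(n)$ is the mutual information between the two components of $\pi_\ell^Z(n)$. Case and Lutz [3] define

$$\operatorname{mdim}(S:T)=\lim_r\lim_t\liminf_n\rho_{r,t},\qquad \operatorname{Mdim}(S:T)=\lim_r\lim_t\limsup_n\rho_{r,t}.$$

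They divide all these rates by $\log|\Sigma|$. We omit this constant and their subscript FS. Theorem numbers from [3] refer to the arXiv version of September 2021.

### Previous work

For a single sequence, the equality of compression ratio and block entropy rate is due to Ziv and Lempel [13], Sheinwald [11], and Bourke, Hitchcock and Vinodchandran [2]. Kozachinskiy and Shen [6] simplified this theory. Nandakumar, Pulari and Akhil S [9] developed a conditional version, which Shen [12] simplified. For mutual dimension I know of no arguments other than those of [3], which states three main results.

**(P)** The two dimensions have the expected properties of mutual information, such as nonnegativity [3, Theorem 3.5].

**(B)** For all $S,T$ [3, Theorem 4.11],

$$\operatorname{mdim}(S:T)=\lim_\ell\liminf_n I_\ell,\qquad \operatorname{Mdim}(S:T)=\lim_\ell\limsup_n I_\ell .$$

**(N)** Let $\alpha,\beta$ be positive distributions, let $S$ be $\alpha$-normal, and let $T$ be $\beta$-normal. Then $Z$ is $(\alpha\times\beta)$-normal if and only if $\operatorname{Mdim}(S:T)=0$ [3, Theorem 5.2].

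The argument for (B) uses the generalized Kraft inequality of [13], a series of error estimates, and an interchange of the limits in $r$ and $t$. The proof of (N) imports three further results:

- the characterization of $\alpha$-normality by finite-state Billingsley dimension, extending [2, 10];
- Lutz's formula for the dimension of an $\alpha$-normal sequence [7];
- Lutz's frequency divergence lemma [7].

### What is new

Statement (B) cannot be proved as written, because it is false. It becomes true, with the definitions unchanged, if the individual and joint entropies have separate block lengths.

**Theorem 1 (block characterization).** For all $S,T\in\Sigma^\infty$,

$$\operatorname{mdim}(S:T)=\lim_\ell\lim_m\liminf_n\,(h_m^S+h_m^T-h_\ell^Z),$$

$$\operatorname{Mdim}(S:T)=\lim_\ell\lim_m\limsup_n\,(h_m^S+h_m^T-h_\ell^Z).$$

All these limits exist, and $\lim_\ell$ may be replaced by $\sup_\ell$.

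This gives (N) directly, without the three imported results and without the positivity assumption.

**Theorem 2 (independence).** Let $\alpha,\beta$ be any distributions on $\Sigma$, let $S$ be $\alpha$-normal, and let $T$ be $\beta$-normal. Then $Z$ is $(\alpha\times\beta)$-normal if and only if $\operatorname{Mdim}(S:T)=0$. In that case $\operatorname{mdim}(S:T)=0$ too.

The next theorem refutes both halves of (B) and the nonnegativity claim in (P).

**Theorem 3 (counterexample).** There are binary sequences $S,T$ such that

1. $\operatorname{mdim}(S:T)=-2$, whereas $\lim_\ell\liminf_n I_\ell=0$;
2. $\lim_\ell\limsup_n I_\ell$ does not exist.

By part 2, no change to the definition of $\operatorname{Mdim}$ can make (B) true for all pairs.

Section 2 is the entire proof of Theorems 1 and 2, and Section 3 proves Theorem 3. Section 4 proves (B) as written for regular sequences. It also recovers all of (P) after one change to the definition of $\operatorname{mdim}$.

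We use only elementary properties of entropy and mutual information [4], including the following.

- *Gibbs' inequality:* $H(W)\le\mathbb E\log(1/q(W))$ for every distribution $q$.
- *Shannon's code:* the support of a distribution $p$ has a prefix-free code with lengths $\lceil\log(1/p(x))\rceil$.

## 2. Proof of Theorems 1 and 2

The first lemma is classical in substance [11, 13]. Coding longer blocks to remove the rounding loss is also standard; see [12]. We give a full proof.

**Lemma 4.** Let $X\in A^\infty$ and $\varepsilon>0$.

(a) Given $\ell$, every sufficiently large $r$ satisfies $c_r^X(n)\le h_\ell^X(n)+\varepsilon$ for all large $n$.

(b) Given $r$, every sufficiently large $\ell$ satisfies $h_\ell^X(n)\le c_r^X(n)+\varepsilon$ for all large $n$.

*Proof.* (a) Fix an integer $b\ge2/\varepsilon$. Given $n\ge\ell$, let $p=\pi_\ell^X(n)$. Encode each word of $A^{b\ell}$ in the support of $p^b$ by a 0 followed by its Shannon codeword. Encode the other words by a 1 followed by a fixed-length code.

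The compressor stores its input until it has $b\ell$ letters, writes their codeword, and starts again. It is lossless, and its number of states does not depend on $n$. If $x_1,x_2,\dots$ are the $\ell$-blocks of $X$, its output on the first $n$ letters has length at most

$$\sum_{i\le n/\ell}\log\frac1{p(x_i)}+\frac{2n}{b\ell}=\lfloor n/\ell\rfloor H(p)+\frac{2n}{b\ell}\le n\,(h_\ell^X(n)+\varepsilon).$$

(b) Run a compressor attaining $c_r^X(n)$, and pick one of the first $\lfloor n/\ell\rfloor$ blocks uniformly at random. Let $U$ be this block, $Q$ and $Q'$ the states before and after it, and $W$ the output written while reading it.

The triple $(Q,W,Q')$ determines $U$. Otherwise, appending two different blocks to an input that leads to $Q$ would give the same output and final state. Hence $H(U)\le2\log r+H(W)$.

For $\delta>0$, the sum $K=\sum_{w\in\{0,1\}^*}2^{-(1+\delta)|w|}$ is finite, so Gibbs' inequality gives $H(W)\le(1+\delta)\,\mathbb E|W|+\log K$. Also $\lfloor n/\ell\rfloor\,\mathbb E|W|\le n\,c_r^X(n)$. Therefore

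$$h_\ell^X(n)\le(1+\delta)\,\frac{n/\ell}{\lfloor n/\ell\rfloor}\,c_r^X(n)+\frac{\log(r^2K)}{\ell}.$$

Since $c_r^X$ is bounded, it suffices to take $\delta$ small, then $\ell$ large, then $n$ large. ∎

The key step is to apply Lemma 4 inside a more general operation than $\liminf$ or $\limsup$. Call a real-valued functional $L$ on bounded functions of $n$ *monotone* if, for every $\varepsilon\ge0$,

$$f(n)\le g(n)+\varepsilon\ \text{ for all large }n\quad\Longrightarrow\quad L(f)\le L(g)+\varepsilon .$$

**Lemma 5.** If $L$ is monotone, then

$$\lim_r L(c_r^X)=\lim_\ell L(h_\ell^X)=\inf_\ell L(h_\ell^X).$$

The same holds with $c_r^S+c_r^T$ and $h_\ell^S+h_\ell^T$ in place of $c_r^X$ and $h_\ell^X$.

*Proof.* The numbers $L(c_r^X)$ are nonincreasing and at least $L(0)$, so they converge. Parts (b) and (a) of Lemma 4 give, respectively,

$$\limsup_\ell L(h_\ell^X)\le\lim_r L(c_r^X)\le\inf_\ell L(h_\ell^X).$$

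For the sums, first add the inequalities of Lemma 4 for $S$ and $T$. ∎

**Proof of Theorem 1.** Let $\Lambda$ be $\liminf_n$ or $\limsup_n$. For each bounded $g$, the functional $f\mapsto\Lambda(f-g)$ is monotone. By Lemma 5 we may define

$$F(g)=\lim_t\Lambda(c_t^S+c_t^T-g)=\lim_m\Lambda(h_m^S+h_m^T-g).$$

If $g\le g'+\varepsilon$ for all large $n$, then $F(g)\ge F(g')-\varepsilon$. So $-F$ is itself monotone, and a second use of Lemma 5 gives

$$\lim_r F(c_r^Z)=\lim_\ell F(h_\ell^Z)=\sup_\ell F(h_\ell^Z).$$

By the first expression for $F$, the left side is $\operatorname{mdim}(S:T)$ or $\operatorname{Mdim}(S:T)$. By the second, the other two terms are the stated block formulas. ∎

**Proof of Theorem 2.** By normality, $h_m^S(n)+h_m^T(n)\to H(\alpha)+H(\beta)$ for every $m$. Hence $h_m^S+h_m^T-h_\ell^Z=I_\ell+o(1)$ as $n\to\infty$, and Theorem 1 becomes

$$\operatorname{mdim}(S:T)=\sup_\ell\liminf_n I_\ell,\qquad \operatorname{Mdim}(S:T)=\sup_\ell\limsup_n I_\ell .$$

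Since $I_\ell\ge0$, we have $\operatorname{Mdim}(S:T)=0$ if and only if $I_\ell(n)\to0$ for every $\ell$. In that case $\operatorname{mdim}(S:T)=0$ as well.

Every limit point of $\pi_\ell^Z(n)$ has marginals $\alpha^\ell$ and $\beta^\ell$. Mutual information is continuous and vanishes exactly on product distributions. By compactness, $I_\ell(n)\to0$ if and only if $\pi_\ell^Z(n)\to\alpha^\ell\times\beta^\ell$. This convergence for every $\ell$ is the definition of $(\alpha\times\beta)$-normality. ∎

## 3. The counterexample

The gap in [3] lies in the proof of its Theorem 3.4, which asserts that the limits in $r$ and $t$ commute. That proof chooses $c$ so large that $\lim_r\liminf_n\rho_{r,c}$ is close to $\operatorname{mdim}(S:T)$. But as $c\to\infty$, this quantity tends to the iterated limit in the *opposite* order, so the choice assumes the conclusion. The proof of (B) makes the same choice.

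Our example uses periodic sequences that look random to a small compressor but cost a large compressor almost nothing.

**Proof of Theorem 3.**

*Periodic pieces.* For $d\in\{1!,2!,3!,\dots\}$, let $w_d$ be the concatenation of the two-track words $(xy,\,yx)$ over all $x,y\in\{0,1\}^d$. Its length is $2d\cdot4^d\le8^d$. Put $P_d=w_dw_dw_d\cdots$.

The sequence of disjoint $\ell$-blocks of $P_d$ repeats after $|w_d|$ blocks. Let $p_{d,\ell}$ be their distribution over one such period. It has three properties.

- **(i)** If $\ell$ divides $d$, then $p_{d,\ell}$ is uniform on pairs of $\ell$-bit words, so it has entropy $2\ell$ and mutual information $0$. Indeed, each pair of $d$-bit words occurs exactly twice as a $d$-block of $w_d$.
- **(ii)** The distribution $p_{d,2d}$ has mutual information $2d$. Indeed, each track is uniform and determines the other.
- **(iii)** For every $\ell$, the marginal entropies and the mutual information of $p_{d,\ell}$ are at most $3d$. Indeed, its support has at most $8^d$ elements.

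*The sequences.* Choose factorials $d_1,d_2,\dots$ so that every factorial occurs infinitely often and $8^{d_j}\le8j$. (Start from any list with the first property, and replace the terms violating the second by 1.) Numbering positions from 1, define $Z=(S,T)$ by

$$Z[i]=P_{d_j}[i]\qquad\text{for } j!\le i<(j+1)! .$$

Fix $\ell$. For $j!\le n<(j+1)!$ and $\lambda=j!/n$, we have

$$\pi_\ell^Z(n)=\lambda\,p_{d_{j-1},\ell}+(1-\lambda)\,p_{d_j,\ell}+o(1)\qquad(n\to\infty).\tag{1}$$

To see this, discard the blocks that start before position $(j-1)!$, any block that meets both stages $j-1$ and $j$, and an incomplete period in each of these two stages. This removes at most $(j-1)!+1+16j=o(n)$ blocks and leaves only whole periods.

Taking $n=j!$ with $d_{j-1}=d$ shows that every $p_{d,\ell}$ is a limit point of $\pi_\ell^Z(n)$, along a subsequence that depends only on $d$.

*Part 1.* Along this subsequence, (i) and (iii) give

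$$\liminf_n\,(h_m^S+h_m^T-h_d^Z)\le\frac{6d}{m}-2 .$$

The left side is also at least $-2$. Let $m\to\infty$, and then let $d\to\infty$ through the factorials. Theorem 1 gives $\operatorname{mdim}(S:T)=-2$. On the other hand, (iii) with $d=1$ gives $0\le\liminf_nI_\ell\le3/\ell$, which tends to $0$.

*Part 2.* If $\ell=2\cdot k!$, then (ii) gives $\limsup_nI_\ell\ge1$.

If $\ell=k!$, then every $p_{d,\ell}$ has mutual information at most $3(k-1)!$. This follows from (i) when $d\ge k!$, and from (iii) when $d\le(k-1)!$. The mutual information of a mixture of two distributions exceeds the larger of their mutual informations by at most one bit, because

$$I(U;V)\le I(U;V\mid B)+H(B),$$

where $B$ selects the component. So (1) and uniform continuity give

$$\limsup_nI_{k!}\le\frac3k+\frac1{k!}\longrightarrow0 .$$

Hence $\limsup_nI_\ell$ has no limit as $\ell\to\infty$. ∎

## 4. Recovering (B) and (P)

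As in [3], we use the compression forms of the finite-state dimensions of [1, 5]:

$$\dim X=\lim_r\liminf_nc_r^X,\qquad \operatorname{Dim}X=\lim_r\limsup_nc_r^X .$$

A sequence is *regular* if these two numbers agree. By Lemma 5, every $\alpha$-normal sequence is regular.

**Proposition 6.** Statement (B) holds as written if $S$ and $T$ are both regular, or if $Z$ is regular.

*Proof.* For regular $X$, Lemma 5 applied to $\liminf_n$ and $\limsup_n$ shows that

$$\eta_\ell^X:=\limsup_n|h_\ell^X(n)-\dim X|\longrightarrow0\qquad(\ell\to\infty).$$

Let $\Lambda$ be $\liminf_n$ or $\limsup_n$, and put $D_{\ell,m}=\Lambda(h_m^S+h_m^T-h_\ell^Z)$. By Theorem 1, we must show that $\lim_\ell D_{\ell,\ell}=\lim_\ell\lim_mD_{\ell,m}$. In the two cases we have, respectively,

$$|D_{\ell,m}-D_{\ell,\ell}|\le\eta_\ell^S+\eta_m^S+\eta_\ell^T+\eta_m^T,\qquad |D_{\ell,m}-D_{m,m}|\le\eta_\ell^Z+\eta_m^Z .$$

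In either case, let $m\to\infty$ and then $\ell\to\infty$. ∎

To recover (P) for all pairs, keep $\operatorname{Mdim}$ and reverse the two outer limits in the lower dimension:

$$\operatorname{mdim}^*(S:T)=\lim_t\lim_r\liminf_n\rho_{r,t}.$$

We pass to subsequences, as Lutz, Nandakumar and Pulari [8] do for a single sequence. Call an infinite set $N\subseteq\mathbb N$ *stable* if all the functions $c_r^X$ and $h_\ell^X$, for $X\in\{S,T,Z\}$, converge along $N$. By diagonalization, every infinite set has a stable subset.

Write $f(N)$ for the limit of $f$ along a stable set $N$. Lemma 5 with $L=\limsup_{n\in N}$ lets us define

$$h^X(N)=\lim_rc_r^X(N)=\lim_\ell h_\ell^X(N).$$

So the block mutual information rate along $N$ always exists:

$$I(N):=\lim_\ell I_\ell(N)=h^S(N)+h^T(N)-h^Z(N).\tag{2}$$

**Proposition 7.** For all $S,T$, with $N$ ranging over stable sets,

$$\operatorname{mdim}^*(S:T)=\inf_NI(N),\qquad \operatorname{Mdim}(S:T)=\sup_NI(N).$$

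Also, as in [8], $\dim X=\inf_Nh^X(N)$ and $\operatorname{Dim}X=\sup_Nh^X(N)$ for $X\in\{S,T,Z\}$.

*Proof.* Let $f_1,f_2,\dots$ be uniformly bounded functions that converge along every stable set. Suppose they are nondecreasing in the index, or nonincreasing in the index. We claim that

$$\lim_t\limsup_nf_t=\sup_N\lim_tf_t(N).\tag{3}$$

We have $\limsup_nf_t=\sup_Nf_t(N)$. This settles the nondecreasing case, because suprema commute. It also gives "$\ge$" in the nonincreasing case.

For "$\le$" in that case, let $a$ be the left side of (3). Choose $n_1<n_2<\cdots$ with $f_j(n_j)\ge a-1/j$. Then $f_t(n_j)\ge a-1/j$ whenever $j\ge t$. So any stable subset $N$ of $\{n_1,n_2,\dots\}$ has $f_t(N)\ge a$ for all $t$, which proves (3). Changing signs gives the same identity with $\liminf$ and $\inf$.

Taking $f_t=c_t^X$ gives the formulas for $\dim X$ and $\operatorname{Dim}X$. Applying the identities to $\rho_{r,t}$ with one index fixed gives

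$$\operatorname{Mdim}(S:T)=\sup_r\sup_N\big(h^S(N)+h^T(N)-c_r^Z(N)\big)=\sup_NI(N),$$

$$\operatorname{mdim}^*(S:T)=\inf_t\inf_N\big(c_t^S(N)+c_t^T(N)-h^Z(N)\big)=\inf_NI(N).\qquad∎$$

**Corollary 8.** All six properties of [3, Theorem 3.5] hold with $\operatorname{mdim}^*$ in place of $\operatorname{mdim}$:

1. $\dim S+\dim T-\operatorname{Dim}Z\le\operatorname{mdim}^*(S:T)\le\operatorname{Dim}S+\operatorname{Dim}T-\operatorname{Dim}Z$.
2. $\dim S+\dim T-\dim Z\le\operatorname{Mdim}(S:T)\le\operatorname{Dim}S+\operatorname{Dim}T-\dim Z$.
3. $\operatorname{mdim}^*(S:T)\le\min\{\dim S,\dim T\}$ and $\operatorname{Mdim}(S:T)\le\min\{\operatorname{Dim}S,\operatorname{Dim}T\}$.
4. $0\le\operatorname{mdim}^*(S:T)\le\operatorname{Mdim}(S:T)\le\log|\Sigma|$.
5. $\operatorname{mdim}^*(S:S)=\dim S$ and $\operatorname{Mdim}(S:S)=\operatorname{Dim}S$.
6. Both quantities are symmetric in $S$ and $T$.

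*Proof.* For items 1–5, take infima and suprema over $N$ and use Proposition 7.

- Items 1 and 2 follow from (2) and the bounds $\dim X\le h^X(N)\le\operatorname{Dim}X$ for $X=S,T$.
- Items 3 and 4 follow from $0\le I_\ell\le\min\{h_\ell^S,h_\ell^T\}\le\log|\Sigma|$.
- Item 5 holds because $I_\ell=h_\ell^S$ when $T=S$.

Item 6 holds because exchanging $S$ and $T$ only relabels the alphabet of $Z$. ∎
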